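\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[The metric Zariski conjecture for isolated singularities]
{The metric Zariski multiplicity conjecture for isolated singularities up to dimension six}
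\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be holomorphic germs on $(\C^n,0)$ with isolated singularities, and let $\varphi$ be a bi-Lipschitz homeomorphism of $(\C^n,0)$ taking the zero set of $f$ onto that of $g$. We prove that, for $n\leq 6$, the quotient $|g\circ\varphi|/|f|$ lies between two positive constants. In particular, $f$ and $g$ have the same multiplicity. For arbitrary $n$, we show that this can fail only if the hypersurfaces meet certain small balls, of even complex dimension between $6$ and $n-1$, in manifolds of Euler characteristic zero. This gives the same conclusion in every dimension when the projectivized tangent cone has at most double points. We also prove that the degree of a smooth irreducible hypersurface in $\C^5$ is an ambient bi-Lipschitz invariant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

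In 1971, Zariski \cite{Z} asked whether reduced hypersurface germs with the same embedded topological type have the same multiplicity. For multiplicity one the answer is yes, by A'Campo \cite{A73} and L\^e \cite{Le2}. Under metric hypotheses this case is understood in every codimension: a complex analytic germ that is bi-Lipschitz homeomorphic to a ball is smooth \cite{S16}, and Sampaio \cite{S24} showed that bi-$\alpha$-H\"older homeomorphisms for all $\alpha<1$ already suffice.

For higher multiplicities, $\mu$-constant families of isolated singularities are equimultiple \cite{BP}. However, counterexamples to Zariski's question have recently been announced, with isolated singularities and already in $\C^4$ \cite{OAI}. The metric form of the question remains open. We write $V(f)$ for the zero set of $f$ and $m(f)$ for its order at $0$.

\begin{conjecture}[Metric Zariski multiplicity conjecture]\label{conj}
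Let $f,g\colon(\C^n,0)\to(\C,0)$ be reduced holomorphic germs. If a bi-Lipschitz homeomorphism $\varphi\colon(\C^n,0)\to(\C^n,0)$ takes $V(f)$ onto $V(g)$, then $m(f)=m(g)$.
\end{conjecture}

Conjecture \ref{conj} is known for $n\leq 3$ \cite{FS} and for multiplicity two \cite{FJS}. Sampaio \cite{S26} recently proved it when the components of the tangent cone have singular loci of dimension at most two, and hence for $n=4$. His method needs the degrees of the singular strata of the tangent cone. For $n\geq5$ these strata can have dimension three or more, and the degree of such a cone is not a bi-Lipschitz invariant \cite{BFSV}.

We get around this obstacle for isolated singularities, with a stronger conclusion.

\begin{theorem}\label{thm:main}
Let $f,g,\varphi$ be as in Conjecture \ref{conj}. Assume that $f$ has an isolated singularity and that $n\leq 6$. Then there is $C\geq1$ such that, near $0$,
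\begin{equation}\label{eq:contact}
C^{-1}|f(x)|\leq |g(\varphi(x))|\leq C|f(x)|.
\end{equation}
In particular, $m(f)=m(g)$.
\end{theorem}

Inequalities like \eqref{eq:contact} are the \emph{hypothesis} of the classical invariance theorems of Risler--Trotman \cite{RT} and Comte--Milman--Trotman \cite{CMT}. Here they follow from an assumption on the zero sets alone. They also show that $f$ and $g$ have the same log canonical threshold, since $|f|^{-s}$ and $|g|^{-s}$ are locally integrable for the same $s$.

Theorem \ref{thm:main} comes from a result that holds in every dimension. By finite determinacy, it is enough to consider polynomials.

\begin{theorem}\label{thm:structure}
Let $f,g,\varphi$ be as in Conjecture \ref{conj}, where $f$ and $g$ are polynomials with isolated singularities at $0$. Assume that \eqref{eq:contact} fails for every $C$. Then there are an \emph{even} integer $k$ with $6\leq k\leq n-1$, and closed balls $B_\nu$ in complex affine $k$-planes, with centres $x_\nu\to0$ and radii $r_\nu=o(\|x_\nu\|)$, such that:
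\begin{itemize}
\item[(1)] suitable multiples of $v\mapsto f(x_\nu+r_\nu v)$ converge to a homogeneous polynomial of degree at least $3$;
\item[(2)] $V(f)\cap B_\nu$ is a smooth manifold with boundary and $\chi(V(f)\cap B_\nu)=0$;
\item[(3)] $H_i(B_\nu\setminus V(f);\Q(t))$ has dimension one for $i=k$ and vanishes for $i\neq k$, where a loop acts on $\Q(t)$ by $t$ raised to the winding number of $f$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:double}
Let $f,g,\varphi$ be as in Conjecture \ref{conj}, with $n$ arbitrary. Assume that $f$ has an isolated singularity and that its initial form has multiplicity at most $2$ at every point of $\C^n\setminus\{0\}$. Then \eqref{eq:contact} holds and $m(f)=m(g)$.
\end{corollary}

An example is the $3\times3$ determinant plus a general quartic form on $\C^9$. Its tangent cone has a singular locus of dimension five, and the Milnor fibre $SL_3(\C)$ of its initial form has Euler characteristic zero, so the criteria of \cite{FS,S26} do not apply.

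There is also a global version.

\begin{theorem}\label{thm:global}
Let $f$ and $g$ be irreducible polynomials on $\C^n$ with smooth zero sets, and let $\varphi\colon\C^n\to\C^n$ be a bi-Lipschitz homeomorphism with $\varphi(V(f))=V(g)$. Assume that $n\leq5$, or that $n=6$ and $\chi(V(f))\neq0$. Then \eqref{eq:contact} holds on $\C^n$, and $\deg f=\deg g$.
\end{theorem}

We do not settle Conjecture \ref{conj} for all isolated singularities when $n\geq7$, nor for non-isolated singularities when $n\geq5$. Example \ref{ex:limit} shows where the method stops.

The proof compares $f$ and $g$ on all small balls, and not only on those centred at $0$. If \eqref{eq:contact} fails, we choose a simplest ball on which their degrees differ, say by $\delta>0$. At distance $R$ from the vertex of the limiting cone we then have $|g\circ\varphi|\approx R^{-\delta}|f|$. On a transversal ball $B$ of radius $R$, we prove a Jensen-type formula
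$$
\chi(V(f)\cap B)=\sum_j\kappa_j\chi_j .
$$
Here the $\kappa_j$ are the growth exponents of $|f|$ on finitely many regions of $\partial B$, and the $\chi_j$ are integers. The map $\varphi$ preserves the left-hand side, each $\chi_j$ and each $|\kappa_j|\chi_j$, but it shifts every $\kappa_j$ by $\delta$. This forces $\chi(V(f)\cap B)=0$. Since the complement is Stein, a sign argument then shows that $\dim_\C B$ is even.

Several ingredients have earlier sources. The study of a singularity through the balls of a valued field appears in Halupczok's work \cite{H}. The regions above are modelled on the polar decomposition of L\^e--Michel--Weber \cite{LMW}, and the formula is a relative of A'Campo's \cite{A75}. To exclude $k=4$ we adapt Sampaio's argument from \cite{S26}.

\section{Preliminaries}

\subsection{Infinitesimals}
Let $\F$ be the ultrapower of $\R$ along a non-principal ultrafilter on $\mathbb N$, and let $\K=\F[i]$. Objects defined over $\R$ or $\C$ are called \textbf{standard}. Standard sets and maps are extended termwise, with the same notation.

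\medskip
\noindent\textbf{Notation:}
\begin{itemize}
\item For $a,b\geq0$ in $\F$, we write $a\lesssim b$ if $a\leq Cb$ for some real $C$, and $a\approx b$ if $a\lesssim b\lesssim a$. We write $a\ll b$, or $a=o(b)$, if $a/b$ is infinitesimal.
\item $\st$ is the standard part of a finite element.
\item A \textbf{scale} is a class of $\F_{>0}$ modulo $\approx$.
\item A property holds for \textbf{generic} $R\in\F_{>0}$ if it holds outside finitely many scales. The intervals left by removing these scales are called \textbf{gaps}. Each gap contains infinitely many scales.
\end{itemize}

A semialgebraic set over $\F$ is represented by a sequence of real semialgebraic sets of bounded complexity. Topological assertions about it refer to almost all terms of the sequence, so its Euler characteristic is an ordinary integer. We use semialgebraic choice, Sard's theorem and Hardt's triviality theorem over $\F$ \cite{BCR}. If a function defined termwise is finite (resp.\ infinitesimal) at every point of a set defined termwise, then so is its supremum.

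Every finite-dimensional $\R$-subspace of $\F$ has a basis $e_1\gg\dots\gg e_s>0$. Hence a polynomial over $\F$ can be written as
\begin{equation}\label{eq:lead}
e_1P_1+\dots+e_sP_s,\qquad\text{with real polynomials }P_i.
\end{equation}
Its sign at a standard point is the sign of the first $P_i$ that does not vanish there. We call the first non-zero $P_i$ its \textbf{leading polynomial}.

\begin{lemma}\label{lem:monomial}
Let $u$ be a semialgebraic map from a subset of $\F_{>0}$ to $\F^N$. After removing finitely many scales, on each gap $u$ is undefined, or zero, or there are $\kappa\in\Q$ and $c\in\F^N\setminus\{0\}$ with
$$
u(R)=R^\kappa\big(c+o(\|c\|)\big),\qquad Ru'(R)=R^\kappa\big(\kappa c+o(\|c\|)\big).
$$
\end{lemma}
\begin{proof}
This is the Newton polygon argument. Monomials in $R$ with different exponents have different scales for generic $R$, so we may assume that $N=1$. The function $u$ satisfies a non-trivial relation $\sum a_{ij}R^iu^j=0$, in which the two largest terms have the same scale. So, for generic $R$, we have $|u(R)|\approx cR^\kappa$ for one of finitely many monomials. Moreover $\st(u/cR^\kappa)$ is then a root of a non-zero real polynomial that depends only on the gap and the monomial. By the intermediate value theorem, the monomial and the root are constant on each gap. The second formula follows from the first one, applied also to $u'$, and the mean value theorem.
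\end{proof}

\subsection{Specialization}
We integrate constructible functions against the Euler characteristic with compact supports. If $\gamma$ is complex algebraically constructible on $\C^k$, its integral over a very small or very large sphere centred at $0$ vanishes. Hence its integral over a small closed ball is $\gamma(0)$, and its integral over a large closed ball is $\int_{\C^k}\gamma\,d\chi$. See \cite{Sch}.

\begin{lemma}\label{lem:sp}
Let $A\subset\K^N$ be an algebraic set over $\K$. There is a complex algebraically constructible function $\spe A$ on $\C^N$ with the following properties.
\begin{itemize}
\item[(1)] Let $K\subset\C^N$ be compact. Let $\pi\geq0$ be a standard continuous semialgebraic function on a compact neighbourhood of $K$, with zero set $K$. Then, for all small real $\eta>0$,
$$
\int_K\spe A\,d\chi=\chi(A\cap\{\pi\leq\eta\}).
$$
\item[(2)] Let $w\in\Z^N$ and $A_R=\{x:(R^{w_1}x_1,\dots,R^{w_N}x_N)\in A\}$. For generic $R$, the function $\spe A_R$ is invariant under the $\C^*$-action with weights $w$.
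\end{itemize}
\end{lemma}
\begin{proof}
Write $A=A(\lambda)$, where $\lambda$ is the tuple of coefficients of its equations. By Hardt's theorem, the numbers
$$
\chi(A(\lambda)\cap\{\|x-p\|\leq\eta\})\quad\text{and}\quad\chi(A(\lambda)\cap\{\pi\leq\eta\})
$$
are determined by the signs of finitely many real polynomials in $(\lambda,p,\eta)$. For standard $p$, the first number is constant for small real $\eta$. We define $\spe A(p)$ to be this constant.

Substitute our $\lambda$ in these polynomials and expand them as in \eqref{eq:lead}, with a common basis. For each real $t>0$, the same identities have a standard solution $(\lambda,e)$ with $e_i>0$ and $e_{i+1}<te_i$, because they have one over $\F$. Choose such a solution $\lambda(t)$ semialgebraically. For fixed standard $(p,\eta)$ and small $t$, the tuples $\lambda(t)$ and $\lambda$ give the same signs. After a reparametrization, $A(\lambda(t))$ is the fibre of a complex algebraic family over a curve. So $\spe A$ is the Euler characteristic of the nearby cycles of this family, which is complex constructible \cite{V}. Formula (1) is the compatibility of real specialization with the proper direct image under $\pi$ \cite{MP,Sch}.

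For $A_R$, the relevant polynomials have the form $\sum_mP_m(p,\eta)R^m$. At standard points, the non-zero values of the $P_m$ have only finitely many scales. So, for generic $R$, one term dominates, and the signs do not change if $R$ is multiplied by a real $s>0$. Thus $\spe A_{sR}=\spe A_R$. By (1) with $K$ a point, this says that $\spe A_R$ is invariant under $\R_{>0}$. Its stabilizer is an infinite constructible subgroup of $\C^*$, hence all of $\C^*$.
\end{proof}

\subsection{Topological invariants of cones}
A function on $\C^n$ is \textbf{conic} if it is complex algebraically constructible and invariant under non-zero scalars. For characteristic functions of hypersurfaces, compare the next lemma with \cite{FJS,S26}.

\begin{lemma}\label{lem:IH}
Let $\alpha,\beta$ be conic functions on $\C^n$, and let $\psi$ be a homeomorphism of $\C^n$ with $\psi(0)=0$ and $\beta\circ\psi=\alpha$. Then $\int_{\PP^{n-1}}\alpha\,d\chi=\int_{\PP^{n-1}}\beta\,d\chi$.
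\end{lemma}
\begin{proof}
Let $Z$ be the closure of $\{\alpha\neq0\}$. We may assume that $\dim Z>0$. The components of $Z$ of maximal dimension are the minimal supports of non-zero classes in its top Borel--Moore homology. So $\psi$ takes such a component $X$ onto a component $X'$ of the closure of $\{\beta\neq0\}$. The generic values of $\alpha$ on $X$ and of $\beta$ on $X'$ are the same integer $a$.

Let $\iota_X$ be the stalkwise Euler characteristic of the intersection complex of $X$, normalized to be $1$ at smooth points. It is conic, and $\iota_{X'}\circ\psi=\iota_X$ by topological invariance \cite{GM}. Its integral over $\PP^{n-1}$ is the Euler characteristic of $IH^*(\PP X;\Q)$. By the hard Lefschetz theorem \cite{BBD}, the stalk of the intersection complex at $0$ is the primitive part of $IH^*(\PP X;\Q)$, and this determines all the intersection Betti numbers of $\PP X$. Hence $\iota_X$ and $\iota_{X'}$ have the same integral. Replace $\alpha,\beta$ by $\alpha-a\iota_X$, $\beta-a\iota_{X'}$ and use Noetherian induction on $Z$.
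\end{proof}

For $l=0$, the next lemma is a theorem of Sampaio \cite{S26}. We check that his argument survives the extra factor.

\begin{lemma}\label{lem:four}
Let $F,G$ be irreducible homogeneous polynomials on $\C^4$, of degrees $d$ and $e$. If a homeomorphism of $\C^4\times\C^l$ fixes $0$ and takes $V(F)\times\C^l$ onto $V(G)\times\C^l$, then $d=e$.
\end{lemma}
\begin{proof}
For $v\in V(F)$, let $\phi(v)+1$ be the Euler characteristic of the Milnor fibre of $F$ at $v$, and put $\phi=0$ elsewhere. Let $\Gamma_i$ be the curves in the singular locus of $\PP V(F)$, and $\mu_i$ their transversal Milnor numbers. Then $\phi=-\mu_i$ at general points of $\Gamma_i$. Put $M=\sum\mu_i\deg\Gamma_i$. The Parusi\'nski--Pragacz formula \cite{PP} gives
\begin{equation}\label{eq:PP}
d^3-4d^2+6d-dM=\chi(\PP V(F))+\int_{\PP^3}\phi\,d\chi .
\end{equation}

Since $F$ is irreducible, the homeomorphism preserves all meridians up to one common sign. So it preserves the pullback of $\phi$ to $\C^4\times\C^l$ \cite{Le}. The pullback of a conic function $\gamma$ has integral $\int_{\PP^3}\gamma\,d\chi+l\gamma(0)$ over $\PP^{3+l}$. By Lemma \ref{lem:IH}, the right-hand side of \eqref{eq:PP} is therefore the same for $F$ and $G$.

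By the Gysin sequence, $\deg\Gamma_i$ is the order of the torsion of the local cohomology of the cone over $\Gamma_i$ at $0$; this is the idea of \cite{FFS}. A product with $\C^l$ only shifts the degrees. So $M$ is also the same for $F$ and $G$.

If $d>e$, then \eqref{eq:PP} gives
$$
M=d^2+de+e^2-4d-4e+6=(e-1)^2+(d-2)^2+e(d-2)+1.
$$
But $M$ is the total Milnor number of a reduced plane curve of degree $e$, so $M\leq(e-1)^2$. This is a contradiction.
\end{proof}

\section{A Jensen formula for the Euler characteristic}

\subsection{Levels}
Let $h$ be a non-constant polynomial over $\K$ on a Hermitian space $H\cong\C^k$. Let $B_R$ and $S_R$ be the closed ball and the sphere of radius $R$ about $0$.

Put $\omega=\|y\|^{-2}\sum\bar y_j\,dy_j$. The \textbf{Milnor set} $\mathcal M$ (cf.\ \cite{Mi}) consists of the points $y\neq0$ with $h(y)\neq0$ at which $dh/h=\mu(y)\,\omega$ for some $\mu(y)\in\K$. Outside $\mathcal M\cup V(h)$, the restriction of $h$ to each sphere is a submersion. On $S_R$ we have $\omega=i\tau$, where $\tau$ is a real $1$-form of norm $1/R$. So, at a point of $\mathcal M$ and on the tangent space of $S_R$,
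\begin{equation}\label{eq:milnor}
d\log|h|=-(\operatorname{Im}\mu)\,\tau,\qquad d\arg h=(\operatorname{Re}\mu)\,\tau .
\end{equation}

\begin{lemma}\label{lem:levels}
There is a finite set $\mathcal E$ of monomials $\eps(R)=aR^\kappa$, with $a\in\F_{>0}$ and $\kappa\in\Q$, such that the following holds for generic $R$. On each component of $\mathcal M\cap S_R$ we have $|h|\approx\eps(R)$ and $\mu=\kappa+o(1)$ for some $\eps\in\mathcal E$. If $\kappa=0$, then $h$ is constant on the component up to a factor $1+o(1)$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a semialgebraic curve in $\mathcal M$ with $\|\gamma(R)\|=R$. By Lemma \ref{lem:monomial}, $\omega(R\gamma')=1+o(1)$ for generic $R$. Hence $\mu(\gamma(R))=\kappa+o(1)$, where $\kappa\in\Q$ is the exponent of $h\circ\gamma$.

Choose $\gamma$ so that $|\operatorname{Im}\mu(\gamma(R))|\geq\min\{1,\frac12\sup_{\mathcal M\cap S_R}|\operatorname{Im}\mu|\}$. We see that this supremum is infinitesimal for generic $R$. Two points of a component of $\mathcal M\cap S_R$ are joined in it by a semialgebraic path, whose length is $\lesssim R$. By \eqref{eq:milnor}, $|h|$ is constant on the component up to a factor $1+o(1)$.

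The components form finitely many semialgebraic families. For each family and each gap, this constant is $\approx aR^\kappa$ for some monomial, and every curve in the family has the exponent $\kappa$. Choosing a curve as before, now for $|\mu-\kappa|$, gives $\mu=\kappa+o(1)$ on the whole component. If $\kappa=0$, the path argument also applies to $\arg h$.
\end{proof}

We call the elements of $\mathcal E$ \textbf{levels}, and write $\kappa_\eps$ for their exponents. We may enlarge $\mathcal E$ by finitely many monomials. We identify $aR^\kappa$ with $a'R^\kappa$ when $a\approx a'$, so that different levels have different scales for generic $R$.

Fix a generic $R$ and write $\eps$ for $\eps(R)$. Define
$$
\Psi_\eps=\spe\{(y,c):h(Ry)=\eps c\},\qquad
\alpha_\eps(y)=\int_{\C^*}\Psi_\eps(y,c)\,d\chi(c),\qquad
\chi_\eps=\int_{\PP(H)}\alpha_\eps\,d\chi .
$$
Write $\kappa_\eps=m/N$ with $N>0$. Lemma \ref{lem:sp}(2), applied with the variable $R^{1/N}$, gives
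\begin{equation}\label{eq:inv}
\Psi_\eps(\lambda^Ny,\lambda^mc)=\Psi_\eps(y,c),\qquad\lambda\in\C^*.
\end{equation}
So $\alpha_\eps$ is conic and $\chi_\eps$ is well defined. If $m\neq0$, then
$$
N\int_{\C^*}\Psi_\eps(\lambda y,1)\,d\chi(\lambda)=\int_{\C^*}\Psi_\eps(y,\lambda^{-m})\,d\chi(\lambda)=|m|\,\alpha_\eps(y).
$$
Integrating over $\PP(H)$, we obtain
\begin{equation}\label{eq:fibre}
\int_{H\setminus\{0\}}\Psi_\eps(y,1)\,d\chi=|\kappa_\eps|\chi_\eps\qquad(\kappa_\eps\neq0).
\end{equation}

For real numbers $0<s_1<1<s_2$ and $0<t_1<t_2$, let
$$
N_\eps=\{y:\ s_1\leq\|y\|\leq s_2,\ \ t_1\eps\leq|h(Ry)|\leq t_2\eps\}.
$$
We always take $t_1$ small and $t_2$ large in terms of $s_1,s_2$, and we call such parameters \textbf{wide}. Then the points of $\mathcal M$ of level $\eps$ in the shell satisfy $t_1\eps<|h|<t_2\eps$. Hence $\|y\|$ is a submersion on $N_\eps$ and on its two faces $|h|=t_i\eps$, and $N_\eps$ deformation retracts onto $N_\eps\cap S_1$. Widening $[t_1,t_2]$ only adds collars to $N_\eps\cap S_1$. So all inclusions between the sets $N_\eps$ with wide parameters are homotopy equivalences.

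\subsection{The formula}
For a set $X$ on which $h\neq0$, let $X^\infty$ be the pullback of the covering $\R\to S^1$ by $h/|h|$. Suppose that $X$ has the homotopy type of a finite complex. We call $X$ \textbf{$t$-acyclic} if $H_*(X;\Q(t))=0$, or equivalently if $H_*(X^\infty;\Q)$ is finite-dimensional.

Let $b=\chi(B_R\cap\{h=c\})$, for sufficiently small non-zero $c\in\K$. If $0$ is a regular value of $h$ on $B_R$ and on $S_R$, then $b=\chi(V(h)\cap B_R)$.

\begin{proposition}\label{prop:jensen}
For generic $R$, the following statements hold.
\begin{itemize}
\item[(1)] $b=\sum_{\eps\in\mathcal E}\kappa_\eps\chi_\eps$.
\item[(2)] If $\kappa_\eps\neq0$, then $N_\eps$ is $t$-acyclic. Whenever $N_\eps$ is $t$-acyclic, $\chi(N_\eps^\infty)=|\kappa_\eps|\chi_\eps$.
\item[(3)] Assume that $0$ is a regular value of $h$ on $B_R$ and on $S_R$, and that every $N_\eps$ is $t$-acyclic. Then $H_i(B_R\setminus V(h);\Q(t))$ vanishes for $i\neq k$, and has dimension $(-1)^k(1-b)$ for $i=k$.
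\end{itemize}
\end{proposition}
\begin{proof}
(1) Put $b(c)=\chi(B_R\cap\{h=c\})$. There is a real $C$ such that the non-zero critical values of $h$ on the spheres of radii in $[R,2R]$ lie in the annuli $\eps/C\leq|c|\leq C\eps$. So $b(c)$ is constant, up to finitely many points, on each component of the complement of these annuli in $\K\setminus\{0\}$. It equals $b$ on the innermost component and $0$ on the outermost one. It suffices to show that it drops by $\kappa_\eps\chi_\eps$ across the level $\eps$.

Let $c>0$ be real and outside $[1/C,C]$, and assume that it is not the standard part of a critical value of $h/\eps$. Apply Lemma \ref{lem:sp}(1) to $K=B_1\times\{c\}$. A small thickening of $K$ does not change the homotopy type of the fibre, so
$$
b(\eps c)=\int_{\|y\|\leq1}\Psi_\eps(y,c)\,d\chi(y).
$$
If $\kappa_\eps=0$, the integrand is conic and the integral is $\Psi_\eps(0,c)$. This is independent of $c$ outside a finite set, so there is no drop.

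If $\kappa_\eps\neq0$, then by \eqref{eq:inv} the integral equals that of $\Psi_\eps(\cdot,1)$ over the ball of radius $c^{-1/\kappa_\eps}$. Compare very small and very large $c$. By \eqref{eq:fibre}, the drop is $\operatorname{sign}(\kappa_\eps)|\kappa_\eps|\chi_\eps$, as required.

(2) Let $\kappa_\eps\neq0$. By \eqref{eq:milnor} and Lemma \ref{lem:levels}, the map $(\|y\|,\arg h)$ is a submersion on $N_\eps$ and on its two faces. So it is a locally trivial fibration with a compact fibre $\Phi$, and $N_\eps^\infty\simeq\Phi$. By Lemma \ref{lem:sp}(1), $\chi(\Phi)$ is the integral of $\Psi_\eps$ over $S_1\times[t_1,t_2]$. The substitution $(y,c)\mapsto c^{-1/\kappa_\eps}y$ turns it into the integral of $\Psi_\eps(\cdot,1)$ over a very wide closed shell. By \eqref{eq:fibre}, this is $|\kappa_\eps|\chi_\eps$.

Now let $\kappa_\eps=0$ and $X=N_\eps\cap S_1$. By the last assertion of Lemma \ref{lem:levels}, the map from $X$ to an annulus given by $h(Ry)/\eps$ is a locally trivial fibration outside finitely many small disjoint discs. Its fibre $\Phi$ is empty or a closed manifold of odd dimension. Let $X_i$ be the preimages of the discs. The cover $X^\infty$ lies over a strip that contains infinitely many copies of each disc. By excision, $H_*(X^\infty,\Phi)$ is the direct sum of the groups $H_*(X_i,\Phi)$ over all these copies. If $X$ is $t$-acyclic, every summand must vanish. Then $\chi(X^\infty)=\chi(\Phi)=0$.

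(3) Let $X=B_R\cap\{|h|\geq\eta\}$, with $\eta\in\F_{>0}$ sufficiently small. Its boundary is the union of the rescaled sets $N_\eps\cap S_1$, the remaining parts of $X\cap S_R$, and $B_R\cap\{|h|=\eta\}$. The pieces of the last two kinds, and all intersections of pieces, fibre over the circle by $h/|h|$. So $\partial X$ is $t$-acyclic by Mayer--Vietoris.

By Poincar\'e duality, $H_i(X;\Q(t))$ and $H_{2k-i}(X;\Q(t))$ then have the same dimension. But $X$ is homotopy equivalent to the Stein manifold $\operatorname{int}B_R\setminus V(h)$, hence to a complex of dimension at most $k$ \cite{AF}. So only $H_k$ can be non-zero. Its dimension is $(-1)^k\chi(X)=(-1)^k(1-b)$.
\end{proof}

We also need a homological description of $\alpha_\eps$. For standard $q\in H\setminus\{0\}$, put
\begin{equation}\label{eq:local}
\mathcal H_\eps(q)=\varinjlim_{t_1\to0,\ t_2\to\infty}\ \varprojlim_{U}\
H_*\big(\{y\in U:t_1\eps\leq|h(Ry)|\leq t_2\eps\};\Z/2\big),
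\end{equation}
where $t_1,t_2$ are real and $U$ runs over the standard compact semialgebraic neighbourhoods of $q$.

\begin{lemma}\label{lem:local}
$\mathcal H_\eps(q)$ is finite-dimensional, with Euler characteristic $\alpha_\eps(q)$.
\end{lemma}
\begin{proof}
It suffices to use balls $U$ of radius $\eta$ about $q$, and $(t_1,t_2)=(1/T,T)$. Apply Hardt's theorem to the map
$$
(y,\eta)\mapsto\big(\eta,\max\{|h(Ry)|/\eps,\ \eps/|h(Ry)|\}\big),\qquad\|y-q\|\leq\eta .
$$
It is locally trivial outside the zero set of a non-zero polynomial in $(\eta,T)$. The leading polynomial has no zero in some real region $T>T_0$, $0<\eta<\eta_0(T)$. For fixed $T$, the inverse system stabilizes for small $\eta$, again by Hardt's theorem. For $T_0<T<T'$ and small $\eta$, the triviality over $\{\eta\}\times[T,T']$ shows that the direct system is constant. By Lemma \ref{lem:sp}(1), the stable Euler characteristic is the integral of $\Psi_\eps(q,\cdot)$ over $1/T\leq|c|\leq T$. For large $T$ this is $\alpha_\eps(q)$.
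\end{proof}

\subsection{Families of slices}
Let $f$ be a polynomial over $\K$ on $\C^n$, and let $H\subset\C^n$ be a standard complex subspace. For $x\in\K^n$ and $R,\eps\in\F_{>0}$, consider the sets of points $y\in H$ given by
\begin{itemize}
\item[(I)] $\|y\|\leq s$ and $f(x+Ry)=0$;
\item[(II)] $s_1\leq\|y\|\leq s_2$ and $t_1\eps\leq|f(x+Ry)|\leq t_2\eps$;
\item[(III)] $\|y-q\|\leq s$ and $t_1\eps\leq|f(x+Ry)|\leq t_2\eps$.
\end{itemize}
The parameters $q,s,s_i,t_i$ are standard.

\begin{lemma}\label{lem:slices}
Let $S\subset\C^n$ be a standard irreducible real algebraic set. There is a proper standard algebraic subset $S_0\subset S$, containing the singular points of $S$, with the following property.

Let $a\in S\setminus S_0$ be standard, and let $R,\eps\in\F_{>0}$. For all values of the parameters outside a proper real algebraic set, the families {\rm(I)--(III)} are trivial over every connected semialgebraic set of points $x\in S$ infinitely close to $a$.

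If $H\neq\C^n$ and the image of $S$ in $\C^n/H$ has interior points, we may also require that $a+H$ be transverse to the regular part of $V(f)$.
\end{lemma}
\begin{proof}
Each family depends on $x$ and on a tuple $w$ whose entries are among $Rq$, $Rs$, $Rs_i$, $\eps t_i$. Regard $w$ as a free variable. Hardt's theorem partitions the space of pairs $(x,w)$, $x\in S$, into sets over which the family is trivial. Their boundaries lie in the zero set of a polynomial $\Delta=\sum_m\Delta_m(x)w^m$ that does not vanish identically on this space.

Expand each $\Delta_m$ that is non-zero on $S$ as in \eqref{eq:lead}. Take the first real polynomial that is non-zero on $S$, and put its zeros in $S_0$. Then $\Delta_m(x)=(1+o(1))\Delta_m(a)$ for all $x\in S$ infinitely close to $a$. Now view $\Delta(a,w)$ as a polynomial in the standard parameters. Wherever its leading polynomial is non-zero, $\Delta(x,w)\neq0$ for all these $x$. So a connected set of such $x$ lies in one piece of the partition.

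By Sard's theorem, the critical values of the projection of the regular part of $V(f)$ to $\C^n/H$ are zeros of a non-zero polynomial. Under the last hypothesis, its pullback is non-zero on $S$, and we treat it like the $\Delta_m$.
\end{proof}

Parameters for which the conclusion holds will be called \textbf{general}.

\section{Main result}

We treat the local and the global problem together. In both settings $f$ and $g$ are standard reduced polynomials, and $\varphi$ is bi-Lipschitz with $\varphi(0)=0$ and $\varphi(V(f))=V(g)$.
\begin{itemize}
\item[(L)] $\varphi$ is a germ at $0$, and the germs of $f$ and $g$ are irreducible, with at most isolated singularities. A pair $(x,r)\in\K^n\times\F_{>0}$ is \textbf{admissible} if $x$ and $r$ are infinitesimal.
\item[(G)] $\varphi$ is a homeomorphism of $\C^n$, and $V(f)$, $V(g)$ are smooth and irreducible. Every pair is admissible.
\end{itemize}
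In both settings the first homology of the complement of the hypersurface is $\Z$, generated by a meridian. Hence $\varphi$ identifies the infinite cyclic covers defined by $f$ and $g$.

Let $f_{x,j}$ be the homogeneous part of degree $j$ of $v\mapsto f(x+v)$, and put
$$
\|f\|_{x,r}=\max_j\|f_{x,j}\|r^j .
$$
We call $r$ \textbf{regular} for $f$ at $x$ if one of these terms is infinitely larger than all the others. We then denote its index by $d_f(x,r)$. For fixed $x$, generic $r$ is regular.

For regular $r$, the standard part $F$ of $f(x+rv)/\|f\|_{x,r}$ is a homogeneous polynomial of degree $d_f(x,r)$. Let $x'=x+rv$ with $\st v=p$. Then
\begin{equation}\label{eq:sub}
d_f(x',r')\leq\mult_pF\qquad\text{for all regular }r'\ll r .
\end{equation}
Moreover, if $r'/r$ is a sufficiently large infinitesimal, then $r'$ is regular and equality holds.

\begin{definition}
An \textbf{exceptional ball} for $f$ is a closed ball $B$, with admissible centre and radius $(x,r)$, in a complex affine $k$-plane, such that:
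\begin{itemize}
\item $k$ is even and $k\geq6$;
\item $r$ is regular and $d_f(x,r)\geq3$;
\item $0$ is a regular value of $f$ on $B$ and on $\partial B$, and $\chi(V(f)\cap B)=0$;
\item $H_*(B\setminus V(f);\Q(t))$ is one-dimensional and lies in degree $k$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:main}
In setting {\rm(L)} or {\rm(G)}, assume that \eqref{eq:contact} fails for every $C$. Then $f$ and $g$ both have exceptional balls. They can be chosen so that either
\begin{itemize}
\item[(a)] $k<n$ and $r\ll\|x\|$, or
\item[(b)] the setting is {\rm(G)}, $k=n$, $x=0$ and $r\gg1$.
\end{itemize}
\end{proposition}
\begin{proof}
Call an admissible pair $(x,r)$ \textbf{bad} if $r$ is regular for $f$ at $x$ and for $g$ at $\varphi(x)$, and $d_f(x,r)\neq d_g(\varphi(x),r)$.

For $x\notin V(f)$, the quotient $\|f\|_{x,r}/\|g\|_{\varphi(x),r}$ is a continuous function of $r$ with finitely many monomial pieces. Suppose that no pair $(x,r)$ with $r\ll r_0$ is bad. Then every piece in $(0,r_0]$ that spans more than one scale has exponent zero. Hence
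\begin{equation}\label{eq:ratio}
\frac{|f(x)|}{|g(\varphi(x))|}\approx\frac{\|f\|_{x,r_0}}{\|g\|_{\varphi(x),r_0}} .
\end{equation}

Assume for a moment that there is no bad pair. Taking $x=0$ shows that $f$ and $g$ have the same order in (L), and the same degree in (G). For arbitrary $x$, take $\|x\|\ll r_0\ll1$ in (L), and $r_0\gg1+\|x\|$ in (G). Then the right-hand side of \eqref{eq:ratio} is $\approx1$. Since $x$ may be any sequence (tending to $0$ in (L)), this gives \eqref{eq:contact}.

So bad pairs exist. Choose one, $(x,r)$, whose degrees $d$ and $e$ have the smallest sum. The statement is symmetric in $f$ and $g$, so we may assume that $\delta=d-e>0$.

Let $F$ and $G$ be the corresponding homogeneous polynomials, and let $\psi$ be the standard part of $v\mapsto(\varphi(x+rv)-\varphi(x))/r$. This is a bi-Lipschitz homeomorphism of $\C^n$. By Hurwitz's theorem, $\psi(V(F))=V(G)$, so $e\geq1$ and $d\geq2$. The sets
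$$
P=\{p:\mult_pF=d\},\qquad Q=\{p:\mult_pG=e\}
$$
are complex subspaces. Translations by $P$ preserve $F$, and translations by $Q$ preserve $G$. Put $l=\dim_\C P$ and $k=n-l$.

\begin{claim}\label{cl:mult}
$\mult_pF=\mult_{\psi(p)}G$ for $p\notin P$, and $\psi(P)\subset Q$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:mult}]
By the equality case of \eqref{eq:sub}, the two multiplicities are the degrees of an admissible pair. They are at most $d$ and $e$. By minimality, they are either equal to each other, or equal to $d$ and $e$ respectively. For $p\notin P$ the second option is excluded. For $p\in P$ the first one is excluded.
\end{proof}

\begin{claim}\label{cl:centre}
If $l=0$, we may take $x=0$. In setting {\rm(G)} we then have $r\gg1$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:centre}]
The space $P$ is the common kernel of the partial derivatives of $F$ of order $d-1$. So $n$ of these linear forms are independent. By the inverse function theorem, the corresponding derivatives of $f$ have a non-degenerate common zero $x_0$ with $\|x-x_0\|\ll r$. An isolated solution of a standard polynomial system is standard. In (L) this gives $x_0=0$. In (G), the smoothness of $V(f)$ and the inequality $d\geq2$ exclude $r\lesssim1$. In both cases $\|x\|\ll r$, and replacing $x$ by $0$ does not change the degrees.
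\end{proof}

From now on we rescale. That is, we replace $f$, $g$, $\varphi$ by
$$
\frac{f(x+rv)}{\|f\|_{x,r}},\qquad\frac{g(\varphi(x)+rv)}{\|g\|_{\varphi(x),r}},\qquad\frac{\varphi(x+rv)-\varphi(x)}{r},
$$
whose standard parts are $F$, $G$, $\psi$.

\medskip
\noindent\emph{Choice of the slices.} If $l=0$, put $a=a'=0$, $P'=0$ and $H=H'=\C^n$.

Let $l>0$, and fix a complex complement $H$ of $P$. Every real subspace of dimension $2l$ has a complex complement. Indeed, in suitable complex coordinates it is $\C^i\times\R^{2j}\times\{0\}$, and $(z_1,z_2)\mapsto z_1+\sqrt{-1}\,z_2$ is bijective on $\R^2$. By compactness of the Grassmannian, there is a finite list of complex $k$-planes that contains a complement of every real $2l$-plane.

Among the non-empty open sets $O\subset P$, choose one for which the real Zariski closure $S$ of $\psi(O)$ is minimal. Then the preimage in $O$ of any proper algebraic subset of $S$ is closed and nowhere dense. In particular, $S$ is irreducible. Apply Lemma \ref{lem:slices} to $f,H,P$, and to $g,H',S$ for every $H'$ in the list. By Rademacher's theorem, there is a standard point $a\in O$ such that:
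\begin{itemize}
\item $\psi|_P$ is differentiable at $a$;
\item $a$ and $a'=\psi(a)$ avoid all the resulting sets $S_0$;
\item $a$ is not infinitely close to the original origin.
\end{itemize}
Let $P'$ be the image of the derivative of $\psi|_P$ at $a$. It is a real $2l$-plane contained in $Q$ and tangent to $S$ at $a'$. Choose a complement $H'$ of $P'$ from the list. Then $S$ contains a standard semialgebraic submanifold $\{a'+p+\sigma(p)\}$, where $p\in P'$ is small, $\sigma(p)\in H'$ and $\sigma(p)=O(\|p\|^2)$.

\medskip
\noindent\emph{Choice of the radius.} Put $h(y)=f(a+y)$ on $H$ and $h'(y)=g(a'+y)$ on $H'$. Enlarge their sets of levels so that $\eps\mapsto\eps'=R^{-\delta}\eps$ is a bijection between them. Objects attached to $h'$ will carry a prime, so $\kappa_{\eps'}=\kappa_\eps-\delta$.

Take an infinitesimal $R$ that is generic for $h$ and $h'$. Take it so large that $\varphi-\psi=o(R)$ on the unit ball about $a$, and that
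$$
\st\big(R^{-d}f(a+Rv)\big)=F(v),\qquad\st\big(R^{-e}g(a'+Rv)\big)=G(v).
$$
This is possible because $a\in P$ and $a'\in Q$. We use the coordinates
$$
(p,y)\mapsto a+Rp+Ry\ \text{ on }P\times H,\qquad
(p,y)\mapsto a'+Rp+\sigma(Rp)+Ry\ \text{ on }P'\times H'.
$$
At finite points $\sigma(Rp)=o(R)$. So, in these coordinates, the standard part of $\varphi$ is a bi-Lipschitz homeomorphism $\psi_R$ of $\C^n$, with
$$
\psi_R(0)=0,\qquad\psi_R(P)=P',\qquad\psi_R(V(F))=V(G).
$$
The pair $(a,R)$ is bad, with degrees $d$ and $e$. Hence Claim \ref{cl:mult} also holds for $\psi_R$.

\begin{claim}\label{cl:shift}
On every standard compact subset of $(P\times H)\setminus P$, we have $|g\circ\varphi|\approx R^{-\delta}|f|$, with uniform real constants.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:shift}]
Let $z\notin V(f)$ be a point of such a set, and let $r'\ll R$ be regular for both functions. By \eqref{eq:sub}, $d_f(z,r')<d$ and $d_g(\varphi(z),r')\leq e$. So $(z,r')$ is not bad, by minimality. Now \eqref{eq:ratio} with $r_0=R$ gives $|f(z)|/|g(\varphi(z))|\approx R^d/R^e$.
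\end{proof}

In setting (L) with $l=0$, the balls of radius $R$ are Milnor balls of the original germs. In all other cases, $0$ is a regular value of $h$ and $h'$ on the balls of radius $\approx R$. Since $R$ is generic, it is then also a regular value on their boundaries.

\begin{claim}\label{cl:compare}
We have $b=b'$. For each level, $N_\eps^\infty\simeq(N'_{\eps'})^\infty$ and $\chi_\eps=\chi'_{\eps'}$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:compare}]
For general wide parameters, consider the tube
$$
T=\{(p,y):\ \|p\|\leq s_2,\ \ s_1\leq\|y\|\leq s_2,\ \ t_1\eps\leq|f|\leq t_2\eps\},
$$
and the analogous tubes $T'$ for $g$ and $\eps'$. By Lemma \ref{lem:slices}, $T$ is a trivial family over a ball, with central fibre $N_\eps$. So all inclusions between the tubes $T$ are homotopy equivalences, and likewise for the tubes $T'$. By Claim \ref{cl:shift} and the equality $\psi_R(P)=P'$, we can choose tubes with
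$$
T_1\subset\varphi^{-1}(T_1')\subset T_2\subset\varphi^{-1}(T_2').
$$
The composite of any two consecutive inclusions is a homotopy equivalence, so all three inclusions are. They are compatible with the cyclic covers. Hence $N_\eps^\infty\simeq(N'_{\eps'})^\infty$.

The same argument with the family (I) gives $\chi(V(h)\cap B_R)=\chi(V(h')\cap B'_R)$. This is the equality $b=b'$, except in setting (L) with $l=0$. In that case $b$ and $b'$ are the Euler characteristics of the Milnor fibres of the original germs, which agree by \cite{Le}.

Finally, let $v=(p,q)$ be standard, with $q\neq0$. Define a group $\mathcal H(v)$ as in \eqref{eq:local}, using $f$ and neighbourhoods of $v$ in $P\times H$. Define $\mathcal H'$ in the same way for $g$ and $\eps'$. By Claim \ref{cl:shift}, $\varphi$ and $\varphi^{-1}$ induce mutually inverse maps between $\mathcal H(v)$ and $\mathcal H'(\psi_R(v))$.

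We can compute $\mathcal H(v)$ with general $t_1,t_2$ and with neighbourhoods $U_1\times U_2$. Here $U_1$ is a small ball about $p$, and $U_2$ is a ball with general centre and radius that contains $q$ in its interior. Let $U_0\supset U_1$ be a fixed ball about $0$ in $P$. By Lemma \ref{lem:slices} for the family (III), the sets over $U_1\times U_2$ and over $\{0\}\times U_2$ both include into the set over $U_0\times U_2$ as homotopy equivalences. These inclusions are compatible with the two limits. So $\mathcal H(v)\cong\mathcal H_\eps(q)$, and similarly for $g$.

By Lemma \ref{lem:local}, $\psi_R$ therefore matches the functions $(p,q)\mapsto\alpha_\eps(q)$ and $(p,q)\mapsto\alpha'_{\eps'}(q)$, once we set them equal to zero on $P$ and $P'$. Identify $P$ and $P'$ with $\C^l$ by real linear maps. The two functions become conic, and their projective integrals are $\chi_\eps$ and $\chi'_{\eps'}$. Now apply Lemma \ref{lem:IH}.
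\end{proof}

\begin{claim}\label{cl:zero}
All the sets $N_\eps$ and $N'_{\eps'}$ are $t$-acyclic, and $b=b'=0$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:zero}]
At least one of $\kappa_\eps$ and $\kappa_\eps-\delta$ is non-zero. By Proposition \ref{prop:jensen}(2) and Claim \ref{cl:compare}, both sets are $t$-acyclic and
$$
|\kappa_\eps|\,\chi_\eps=|\kappa_\eps-\delta|\,\chi_\eps .
$$
So $\chi_\eps=0$ unless $\kappa_\eps=\delta/2$. In either case $\kappa_{\eps'}\chi'_{\eps'}=-\kappa_\eps\chi_\eps$. Proposition \ref{prop:jensen}(1) now gives $b'=-b$. Since $b=b'$, both vanish.
\end{proof}

In setting (L) with $l=0$, we have $b=1+(-1)^{n-1}\mu$, where $\mu$ is the common Milnor number. So $\mu=1$ and $d=e=2$, a contradiction.

In the remaining cases Proposition \ref{prop:jensen}(3) applies to $h$ and $h'$. The homology in degree $k$ has dimension $(-1)^k$. So $k$ is even and this dimension is $1$.

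It remains to bound $k$, $d$ and $e$ from below. The map $\psi_R$ matches the irreducible components of $V(F)$ and $V(G)$. Since $k\geq2$, no component lies in $P$. By Claim \ref{cl:mult}, matched components occur in $F$ and $G$ with the same exponent. As $d\neq e$, two matched components have different degrees. Multiplicities one and two are ambient bi-Lipschitz invariants of hypersurfaces \cite{A73,Le2,FJS}, so both degrees are at least $3$. In particular, $d,e\geq3$.

These two components are products of irreducible cones in $H$ and $H'$ with $P$ and $P'$. An irreducible hypersurface cone in $\C^2$ is a line, so $k\neq2$. Lemma \ref{lem:four} gives $k\neq4$. Thus the balls of radius $R$ in $a+H$ and $a'+H'$ are exceptional. If $l>0$, the choice of $a$ gives (a). If $l=0$, Claim \ref{cl:centre} gives (b), provided that $R$ was chosen large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
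For $n\geq3$, an isolated hypersurface singularity is irreducible, so we are in setting (L). Proposition \ref{prop:main} gives an exceptional ball of type (a). Represent it by a sequence and pass to a subsequence.

For $n=1$, inequality \eqref{eq:contact} is clear. For $n=2$, apply Proposition \ref{prop:main} to each pair of corresponding branches, made polynomial by changes of coordinates. Since there is no exceptional ball in $\C^2$, \eqref{eq:contact} holds for each pair, and hence for $f$ and $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The singularity of $g$ is isolated by the Lipschitz regularity theorem \cite{S16}. By finite determinacy, holomorphic changes of coordinates make $f$ and $g$ polynomials. There is no $k$ with $6\leq k\leq n-1$, so \eqref{eq:contact} holds by Theorem \ref{thm:structure}. Comparing the suprema of $|f|$ and $|g|$ on small balls about $0$ gives $m(f)=m(g)$.
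\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:double}]
As before, we may assume that $f$ and $g$ are polynomials and that $n\geq3$. Let $r\ll\|x\|\ll1$, with $r$ regular. By \eqref{eq:sub}, applied to the pair $(0,\|x\|)$, the degree $d_f(x,r)$ is at most the multiplicity of the initial form of $f$ at $\st(x/\|x\|)$. This is at most $2$. So $f$ has no exceptional ball of type (a), and \eqref{eq:contact} follows from Proposition \ref{prop:main}.
\end{proof}

\section{A global version}

\begin{proof}[Proof of Theorem \ref{thm:global}]
After a translation, $\varphi(0)=0$ and we are in setting (G). Suppose that \eqref{eq:contact} fails. Since $n\leq6$, Proposition \ref{prop:main} gives an exceptional ball $B$ of type (b), and $n=6$. As $B$ has centre $0$ and infinite radius,
$$
\chi(V(f))=\chi(V(f)\cap B)=0,
$$
contrary to the hypothesis. So \eqref{eq:contact} holds. Comparing suprema on large balls gives $\deg f=\deg g$.
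\end{proof}

Exceptional balls do exist, so the remaining cases cannot be settled by excluding them for a single polynomial.

\begin{example}\label{ex:limit}
Let $f=x_1y_1+x_2y_2+x_3y_3+x_1x_2x_3-1$ on $\C^6$. The substitution $y_1\mapsto y_1-x_2x_3$ takes $V(f)$ to a smooth affine quadric. Hence $V(f)\simeq S^5$, and $H_*(\C^6\setminus V(f);\Q(t))$ is one-dimensional and lies in degree $6$. Since $f$ has degree $3$, every ball with centre $0$ and infinite radius is exceptional.
\end{example}

We do not know whether a bi-Lipschitz homeomorphism can change the degree on an exceptional ball. If it cannot, then the proof of Proposition \ref{prop:main} gives Conjecture \ref{conj} for isolated singularities in every dimension.

\end{document}
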